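\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}

\title{Density decay and absence of segregation for\\ multi-species annihilating random walks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

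\begin{document}
\maketitle

\begin{abstract}
We study random walks of $q$ species on $\Z^2$, in which two particles of different species at the same site annihilate at rate $\kappa$. Deloubri\`ere, Hilhorst and T\"auber predicted that, as soon as there are more than two species, the system stays mixed and decays like one-species annihilation.

We prove this prediction for every $q\geq4$ at weak coupling, that is, for any reaction rate if the initial density is small, and for any initial density if the reaction rate is small. The total density is asymptotic to $\frac{q}{q-1}\frac{\log t}{2\pi t}$, and the rescaled configuration converges to a Poisson process with independent uniform species. The proof combines a quantitative rate equation, derived from the collision local times of pairs, with a multi-scale scheme that controls rare accumulations of one species.
\end{abstract}

\tableofcontents

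\section{Introduction}

When diffusing particles destroy each other on contact, the speed at which they disappear depends on how well the survivors remain mixed. We consider the reaction
\[
A_i+A_{i'}\to\emptyset,\qquad 1\leq i<i'\leq q,
\]
with equal initial densities. In the plane, and for instantaneous reactions, the two extreme values of $q$ have long been understood.
\begin{enumerate}[label=(\roman*)]
\item For $q=2$ the species separate into large domains, and the density is of order $t^{-1/2}$ \cite{BL91,BL01}.
\item For $q=\infty$ every pair can react. The density is asymptotic to $\log t/(2\pi t)$, and the configuration is locally Poisson \cite{Arr,BG}.
\end{enumerate}
The intermediate models were introduced by ben-Avraham and Redner \cite{BR}. They have neither the conserved difference of species used in (i) nor the duality used in (ii). Deloubri\`ere, Hilhorst and T\"auber \cite{DHT} argued that in dimensions $d\geq2$ every $q\geq3$ behaves as in (ii), and the non-rigorous analysis in \cite{HDWT} predicts segregation exactly when $q<1+4/d$. We know of no earlier proof of the order of decay in the plane for any finite $q\geq3$.

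For $q\geq4$ and at weak coupling, we obtain the following.
\begin{enumerate}[label=(\roman*)]
\item We find the asymptotic density, including the logarithmic correction and the constant.
\item We show that the species do not segregate, either on the diffusive scale or on the scale of the distance between particles.
\end{enumerate}

\subsection{An overview of the model}

\textbf{The process.} Fix $q\geq2$ and $\kappa,\rho_0\in(0,\infty)$. Let $\eta^i_t(x)$ be the number of particles of species $i$ at $x\in\Z^2$ at time $t$. The initial numbers are independent Poisson variables of mean $\rho_0$. Particles perform independent simple random walks of jump rate $1$. Each pair of particles of different species that share a site is removed at rate $\kappa$. The total density is $\rho(t)=\sum_i\E[\eta^i_t(0)]$.

\medskip\noindent
\textbf{The rate equation.} Two planar walks that meet at some time spend about $(\log t)/2\pi$ further units of time together during the next $t$ units. This suggests that the local densities obey
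\[
\partial_tu^i=\tfrac14\Delta u^i-\lambda\,u^i\sum_{i'\neq i}u^{i'},
\qquad \frac1\lambda=\frac1\kappa+\frac{\log t}{2\pi}.
\]
The uniform solution is approximately $1/((q-1)\lambda t)$. Let $\Pi$ denote averaging over the species. When time is multiplied by $T$, the linearized reaction multiplies a perturbation by the matrix
\begin{equation}\label{eq:M}
\M(T)=T^{-2}\,\Pi+T^{-\gamma}(I-\Pi),\qquad \gamma=\frac{q-2}{q-1}.
\end{equation}
Since $\gamma<1$, a uniform imbalance between species grows relative to the density. The mixed state is therefore unstable, and it can persist only through cancellations between distant regions. These gain a factor $T^{-1/2}$, which beats the growth $T^{1-\gamma}$ exactly when $q>3$.

\subsection{Main results}

Our results hold under the following condition, in which $\bar\rho>0$ is arbitrary and $\delta_0=\delta_0(q,\bar\rho)>0$ is a sufficiently small constant.

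\begin{assum}[Weak coupling]\label{assum}
We have $q\geq4$, $\rho_0\leq\bar\rho$ and $\min\{\rho_0,\kappa\}\leq\delta_0$.
\end{assum}

\begin{thm}\label{thm:density}
Under Assumption~\ref{assum}, there is $C<\infty$ such that, for all large $t$ and all functions $g^1,\dots,g^q\colon\Z^2\to[-1,1]$ supported in a common square of side $\sqrt t$,
\[
\E\,\Bigl|\sum_{x,i}g^i(x)\Bigl(\eta^i_t(x)-\frac{\log t}{2\pi(q-1)t}\Bigr)\Bigr|\leq C(\log t)^{2/3}.
\]
In particular,
\[
\rho(t)=\frac{q}{q-1}\,\frac{\log t}{2\pi t}\,\bigl(1+O((\log t)^{-1/3})\bigr).
\]
\end{thm}

\begin{thm}\label{thm:poisson}
Under Assumption~\ref{assum}, the $q$ point processes $\sum_x\eta^i_t(x)\delta_{x\sqrt{\rho(t)}}$ converge jointly in distribution, in the vague topology, to independent Poisson processes on $\mathbb R^2$ of intensity $1/q$.
\end{thm}

\begin{rem}
We do not prove the whole prediction of \cite{DHT}. The case $q=3$, in which the linearized equation is marginal, is not covered. Neither is the case in which $\rho_0$ and $\kappa$ are both of order one.
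\end{rem}

\noindent
\textbf{Sketch of the proofs.} A square of side $\sqrt t$ holds only about $\log t$ particles. We first show that, over one step of a geometric sequence of times, the mean evolution follows the linearized rate equation. The error is quadratic in the initial deviation, plus a number of particles that is a tiny power of $\log t$.

This estimate cannot simply be iterated. Large local excesses of one species occur somewhere at every scale, and they are not small perturbations. We therefore run a second process which is kept nearly uniform by force, and which at each step catches up with $\eta$ by a limited number of particles per square. The dynamics never increases the number of discrepancies between the two. A contour estimate in space and scale shows that the backlog of discrepancies is almost always zero.

Several tools are borrowed. Discrepancies that move as random walks are standard for two species \cite{BL91,CRS}. Closing a rate equation by a variance bound goes back to van den Berg and Kesten \cite{BK}. The logarithmic time spent together by two walks is classical \cite{ET}, and Hammond and Rezakhanlou \cite{HR} derived a planar kinetic limit with such a renormalized rate. Repairing rare faults scale by scale is an idea of G\'acs \cite{Gacs}.

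\subsection{Organization of the paper and notational conventions}\label{sec:notation}

Section~\ref{sec:coupling} contains the couplings, and Section~\ref{sec:kinetic} the one-step estimate. The comparison process is built in Section~\ref{sec:comparison}, and its distance from $\eta$ is bounded in Section~\ref{sec:distance}. The theorems are deduced in Section~\ref{sec:proofs}. One random walk estimate is postponed to the appendix. We use the following conventions.
\begin{enumerate}[label=(\arabic*)]
\item A \emph{field} is a function $g=(g^i(x))$ on $\Z^2\times\{1,\dots,q\}$, and a \emph{configuration} is a field with non-negative integer values. Numbers are identified with constant fields. We write $|g|(V)=\sum_{x\in V}\sum_i|g^i(x)|$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to counting measure.
\item The simple random walk is $X$, with kernel $p_s$ and semigroup $P_s$. We freely use the local limit theorem and the usual difference estimates \cite{LL}, together with
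\begin{equation}\label{eq:rw}
p_s(x,y)\leq\frac{C}{1+s},\qquad \P\Bigl(\sup_{r\leq s}|X_r-X_0|\geq a\Bigr)\leq Ce^{-c\min\{a^2/s,\,a\}}.
\end{equation}
\item For a small $\eps>0$ and a time $t$, we put
\[
\tau=\log t+\frac{2\pi}{\kappa},\quad \bar u(t)=\frac{\tau}{2\pi(q-1)t},\quad L=\tau^\eps,\quad n=\tau^{3/5},\quad R=L\sqrt{\tau t}.
\]
\item Let $t_0>e$ solve $\bar u(t_0)=\rho_0$. From now on \emph{the process is started at time $t_0$}, which does not affect the theorems. By Assumption~\ref{assum}, $\tau(t_0)$ is as large as we wish, and $t\geq c\tau$ for all $t\geq t_0$.
\item Constants $C,c$ depend only on $q$ and $\bar\rho$, while $C_\eps$ may also depend on $\eps$. All estimates hold once $\tau(t_0)$ is large in terms of $\eps$. We write $a\lesssim b$ if $a\leq L^Cb$; this absorbs $C_\eps$ and powers of $\log\tau$. Finitely many such exponents $C$ occur, and $\eps$ is chosen so that every factor $L^C$ is at most $\tau^{1/100}$.
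\end{enumerate}

\section{Preliminaries on couplings}\label{sec:coupling}

We use two constructions of the dynamics. The first attaches the randomness to sites, and the second attaches it to particles.

\subsection{Clocks at sites}

For each site $x$, neighbour $x'$, species $i$ and integer $a\geq1$, take a Poisson clock of rate $1/4$. When it rings, one particle of species $i$ moves from $x$ to $x'$, provided that $\eta^i(x)\geq a$. For each $x$, $i<i'$ and $a,a'\geq1$, take a clock of rate $\kappa$. When it rings, one particle of each of the two species is removed from $x$, provided that $\eta^i(x)\geq a$ and $\eta^{i'}(x)\geq a'$.

Let $\cE\zeta$ be the result of applying these clocks to $\zeta$ during a given time interval. We write $\cE^\Gamma\zeta$ if, in addition, particles are killed on the set $\Gamma$.

\begin{lem}\label{lem:coupling}
Consider an interval of length $S$, configurations $\zeta,\zeta'$, a finite set $V$ and $y\geq1$. Put $\pi(x)=\P_x(X_S\in V)$ and $\pi_\Gamma(x)=\P_x(X_S\in V,\ X[0,S]\cap\Gamma\neq\emptyset)$. Then
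\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\cE\zeta-\cE\zeta'|(\Z^2)\leq|\zeta-\zeta'|(\Z^2)$,
\item $\E\bigl[y^{|\cE\zeta-\cE\zeta'|(V)}\bigr]\leq\prod_x(1+(y-1)\pi(x))^{|\zeta-\zeta'|(\{x\})}$,
\item $\E\bigl[y^{|\cE\zeta-\cE^\Gamma\zeta|(V)}\bigr]\leq\prod_x(1+(y-1)\pi_\Gamma(x))^{|\zeta|(\{x\})}$.
\end{enumerate}
The same statements hold on a discrete torus.
\end{lem}

\begin{proof}
Suppose first that the configurations are finite. At each site and for each species, call the smaller of the two occupation numbers the number of common particles, and call the difference the number of discrepancies.

A jump in one system only moves a discrepancy, which may then merge with another one into a common particle. A reaction in one system only removes a discrepancy, and either removes a second one or turns a common particle at that site into a discrepancy. Events that occur in both systems create no discrepancy. This proves (i).

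Let $\pi^s,\pi^s_\Gamma$ be defined with $S-s$ in place of $S$. At time $s$, give weight $1+(y-1)\pi^s(x)$ to a discrepancy at $x$, and the smaller weight $1+(y-1)\pi_\Gamma^s(x)$ to a common particle. The weights are at least $1$ and agree on $\Gamma$. Their product is a martingale under independent motion, and the transitions just listed, as well as the killing of discrepancies, can only decrease it. This gives (iii), and also (ii) on taking $\Gamma=\emptyset$.

Differentiating at $y=1$ gives the corresponding first-moment bounds. They show that $\cE$ extends by local $L^1$ limits to configurations of polynomial growth, and the inequalities pass to the limit.
\end{proof}

Taking $\zeta'=0$ in (ii) and averaging over the initial state, we get, for any function $y\geq1$,
\begin{equation}\label{eq:poissondom}
\E\prod_xy(x)^{|\eta_t|(\{x\})}\leq\exp\Bigl(q\rho_0\sum_x(y(x)-1)\Bigr).
\end{equation}
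(The proof of (ii) is unchanged when $y$ depends on the site.)

\subsection{Labelled particles}

A finite system can also be built from independent paths $X_1,X_2,\dots$ and an independent clock of rate $\kappa$ for each pair of labels. An \emph{encounter} of two labels is a ring of their clock while their paths are at the same site. An encounter of two living particles of different species removes both.

\begin{lem}\label{lem:tracer}
Deleting particle $m$ at the start changes the set of living particles, at each time, by at most one particle. Until it disappears, the position of this particle follows a simple random walk $W_m$ started at $X_m(0)$. This remains true with killing on a set $\Gamma$.
\end{lem}

\begin{proof}
The two systems evolve differently only when the discrepant particle reacts. Its partner then becomes the discrepant particle, at the same site. The strong Markov property at these times gives the law of $W_m$.
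\end{proof}

Attach each pair clock to the smaller of its two labels, so that each particle carries one of a family of independent variables. For a functional $\Phi$, let $\Phi^{(m)}$ be its value after particle $m$ is deleted. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} gives
\begin{equation}\label{eq:ES}
\operatorname{Var}\Phi\leq\sum_m\E\bigl[(\Phi-\Phi^{(m)})^2\bigr].
\end{equation}

\section{Approximation by the rate equation}\label{sec:kinetic}

In this section we fix $t\geq t_0$ and $t'\in[Lt,L^3t]$, and compute the mean evolution from $t$ to $t'$. We put $S=t'-t$ and $\lambda=2\pi/\tau$, with all scale functions evaluated at $t$. The main result is Proposition~\ref{prop:kinetic}.

\subsection{The one-step estimate}

If $t\geq\tau^{40}$, we introduce the cutoffs
\[
d_0=\tau^{-12}\sqrt t,\qquad h_0=\tau^{-25}t,\qquad h_1=\tau^{-30}t,\qquad h_2=\tau^{-35}t.
\]
If $t<\tau^{40}$, which happens only for slow reactions, all four are set to zero. In either case $\int_{h_2}^{2t'}(1+s)^{-1}ds\leq C\log\tau$.

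\begin{dfn}\label{dfn:rough}
Tile $\Z^2$ by squares of side $\lceil\sqrt t\,\rceil$, called \emph{$t$-boxes}. A \emph{defect} of a configuration $\zeta$ in a $t$-box $b$ is either a particle of $b$ at distance less than $d_0$ from $\Z^2\setminus b$, or a pair of particles of $b$ at distance less than $d_0$. Let $c_b(\zeta)$ be the largest number of disjoint defects in $b$, and let $\chi\leq\zeta$ consist of the particles that belong to some defect. For a field $g$, put
\[
\|g\|_*^2=\int_{h_0}^t\|P_sg\|_2^2\,ds.
\]
\end{dfn}

Adding a particle increases $c_b$ by at most one. The particles outside a maximal family of disjoint defects are at least $d_0$ apart, so at most six of them are within $d_0$ of a given point. Hence
\begin{equation}\label{eq:basic}
|\chi|(b)\leq14\,c_b(\zeta),\qquad \|g\|_*\leq C\sqrt{\log\tau}\,|g|(\Z^2).
\end{equation}

Let $\cP$ be the product of $\M(t'/t)$ and the operator with kernel $p_S(x,y)\one\{|x-y|\leq L\sqrt{t'}\}$. For a square $B$ of side at most $2\sqrt{t'}$, fix a square $Q_B$ of side at most $5L\sqrt{t'}$ which is a union of $t$-boxes and contains the $L\sqrt{t'}$-neighbourhood of $B$. Evolving \emph{inside} a square means killing particles on its boundary sites and outside it.

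\begin{prop}\label{prop:kinetic}
Let $\zeta$ have at most $3\tau$ particles in each $t$-box, and let $\zeta'$ be its evolution from $t$ to $t'$ inside $Q_B$. Put $w=\zeta-\bar u(t)$ and
\[
K=\sum_{b\subseteq Q_B}\bigl(\|\one_bw\|_*+c_b(\zeta)\bigr).
\]
Then there is a field $\nu$ with $0\leq\nu\leq\chi$ such that
\[
\bigl|\E\zeta'-\bar u(t')-\cP(w-\nu)\bigr|(B)\lesssim1+K^2/\tau.
\]
\end{prop}

For the proof, identify opposite sides of $Q_B$ to form a torus $\T$. It carries $\lesssim\tau$ particles. By Lemma~\ref{lem:coupling}(iii) and \eqref{eq:rw}, replacing $\zeta'$ by the evolution on $\T$ changes the mean on $B$ by $\lesssim\tau e^{-cL}$. The same is true of replacing $\cP$ by $\M(t'/t)P_S$ on $\T$.

For the rest of this section we work on $\T$, with labelled particles and with time running over $[0,S]$. Since $\|P_sw\|_2$ decreases in $s$, and the kernels of $\T$ and $\Z^2$ differ negligibly within a box up to time $2t$, we have
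\begin{equation}\label{eq:initial}
\int_{h_0}^S\|P_sw\|_2^2\,ds\lesssim1+K^2.
\end{equation}
Call a pair of particles \emph{close} if they start at distance less than $d_0$. At most $14K$ particles belong to close pairs.

\subsection{Collisions of pairs}

We first bound the effect of one walk on another.

\begin{lem}\label{lem:hit}
Let $X,W$ be independent walks started at distance at least $d_0$. Let $T$ be the first ring of an independent clock of rate $\kappa$ at which $X=W$, and set $H_r(x)=\P(T\leq r-h_1,\,X_r=x\mid W)$. Then
\[
\P(T\leq S)\lesssim\frac1\tau,\qquad \E\|H_r\|_2^2\lesssim\frac{1}{\tau^2(1+r)},\quad h_0\leq r\leq S.
\]
\end{lem}

\begin{proof}
If $\log t\leq\tau/2$, let $\pi$ be the law of $T$ given $W$. In this case $\kappa\leq C/\tau$, and so
\begin{equation}\label{eq:pi}
\pi(I)\leq\frac C\tau\int_I\frac{ds}{1+s}
\end{equation}
for every interval $I\subseteq[0,2S]$.

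If $\log t>\tau/2$, let $\pi$ be the conditional law of the first meeting time instead. By Lemma~\ref{lem:regular}, except on a set of paths $W$ of probability $e^{-\tau/2}$, a meeting at any time is followed by a conditional mean time at least $c\tau$ spent together during the next $h_2$ units. The conditional mean time spent together in $[s,s+2h_2]$ is at most $Ch_2/s$. Thus \eqref{eq:pi} holds for all intervals $I\subseteq[h_0,2S]$ of length $h_2$.

In both cases $\E\,\pi[0,h_0]\leq Ce^{-c\tau}$, and the first assertion follows. By the Markov property, $H_r\leq\int_0^{r-h_1}p_{r-s}(W_s,\cdot)\,\pi(ds)\leq C/(1+r)$. So the exceptional paths and the times $s\leq h_0$ contribute at most $Ce^{-c\tau}/(1+r)$ to $\E\|H_r\|_2^2$. The remaining part has norm at most
\[
\frac C\tau\int_{h_0}^r\frac{ds}{(1+s)\sqrt{1+r-s}}\lesssim\frac{1}{\tau\sqrt{1+r}}.\qedhere
\]
\end{proof}

Let $u(s)$ be the mean configuration, and let $\cR(s)$ be the field of mean annihilation rates. For $s\geq h_0$, set $v(s)=P_{h_1}u(s-h_1)$.

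Suppose that the cutoffs are not zero. Outside an event of probability $e^{-c\tau}$, no path moves more than $\sqrt{\tau h_1}$ during any subinterval of $[0,2S]$ of length $2h_1$. Therefore, if a time $s\in[h_0,S]$ and the path $X_k$ are jointly independent of $X_m$, then
\begin{equation}\label{eq:window}
\P\bigl(X_m\text{ meets }X_k\text{ during }[s-h_1,s+h_1]\bigr)\leq C\tau h_1/h_0=C\tau^{-4}.
\end{equation}
Summing over pairs, we obtain
\begin{equation}\label{eq:uv}
|v(s)-u(s)|(\T)\leq1,\qquad h_0\leq s\leq S,
\end{equation}
which is trivial when the cutoffs are zero.

A function $\phi\colon[h_0,s]\times\T\to[-1,1]$ is called \emph{slow} if $|\phi(r,x)-\phi(r',x')|\leq1/\tau$ whenever $|r-r'|\leq h_2$ and $|x-x'|^2\leq\tau h_2$.

\begin{lem}\label{lem:rate}
For every $s\in[h_0,S]$, species $i$ and slow function $\phi$,
\[
\Bigl|\int_{h_0}^s\sum_x\phi\cdot\Bigl(\cR^i-\lambda\,v^i\sum_{i'\neq i}v^{i'}\Bigr)(r,x)\,dr\Bigr|\lesssim1+K^2/\tau.
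\]
\end{lem}

\begin{proof}
Extend $\phi$ by zero. Fix a particle $k$ of species $i$ and a particle $l$ of another species, and let $T$ be their first encounter. Let $\mathcal S$ be the system with both of them deleted. Let $\sigma_k$ be the first encounter of $k$ with a living particle of $\mathcal S$ of a species other than its own. Define $\sigma_l$ likewise, and put $\sigma=\sigma_k\wedge\sigma_l$.

The particles $k$ and $l$ annihilate each other exactly when $T<\sigma$. So their contribution to the integral of $\phi\cR^i$ is
\[
\cR_{kl}=\E\bigl[\phi(T,X_k(T));\,T<\sigma\bigr].
\]
We compare this with the weighted collision local time
\[
\Lambda_{kl}=\int\phi(r,X_k(r))\,\one\{X_k(r)=X_l(r),\ \sigma>r-h_1\}\,dr.
\]

\emph{Step 1: renewal at the first encounter.} Call the pair exceptional if $T$ is within $h_2$ of $h_0$ or of $s$, or if $T\in[h_0,s]$ and $\sigma\in[T-h_1,T]$. This event is determined at time $T$. By \eqref{eq:window}, summed over third particles, its probability is $\lesssim\tau^{-3}$. It is null if the cutoffs are zero. Outside this event, and for $T\in[h_0,s]$, we have $\one\{\sigma>r-h_1\}=\one\{\sigma>T\}$ for all $r\in[T,T+h_2]$.

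Split $\Lambda_{kl}$ into three parts.
\begin{itemize}
\item The time $T$ has hazard rate $\kappa\one\{X_k=X_l\}$. So the part $r\leq T$ has mean $\kappa^{-1}\E[\phi(T,X_k(T));\sigma>T-h_1]$.
\item During $[T,T+h_2]$, the time spent together has conditional mean $G=\int_0^{h_2}p_{2r}(0,0)\,dr$ and conditional second moment at most $2G^2$. Meanwhile $\phi$ changes by at most $1/\tau$ along $X_k$, unless the pair is exceptional or an event of conditional probability $Ce^{-c\tau}$ occurs.
\item The part $r>T+h_2$ has conditional mean at most $C\log\tau$ in absolute value.
\end{itemize}
Since $\kappa^{-1}+G=\tau/2\pi+O(\log\tau)$, it follows that
\[
|\cR_{kl}-\lambda\,\E\Lambda_{kl}|\lesssim\tau^{-3}+\tau^{-1}\P(T\leq S).
\]
Apply Lemma~\ref{lem:hit} to the pairs that are not close. The sum of these errors over $k,l$ is then $\lesssim1+K^2/\tau$.

\emph{Step 2: factorization.} Fix $r$, and put $F_k(x)=\P(X_k(r)=x,\ \sigma_k>r-h_1\mid\mathcal S)$. The path and clocks of $k$ are independent of those of $l$, so
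\[
\E\Lambda_{kl}=\int\sum_x\phi(r,x)\,\E[F_k(x)F_l(x)]\,dr.
\]
Deleting a particle $m$ from $\mathcal S$ can affect the event $\{\sigma_k>r-h_1\}$ only if $k$ encounters the discrepant particle. Hence $|F_k-F_k^{(m)}|\leq H_r$, with $W=W_m$ in Lemma~\ref{lem:hit}. If $k$ belongs to no close pair, \eqref{eq:ES} yields
\[
\sum_x\operatorname{Var}F_k(x)\lesssim\frac{1}{\tau(1+r)}.
\]
For every $k$ we have $\|F_k\|_2^2\leq C/(1+r)$.

Next, let $v_k(x)$ be the probability that $X_k(r)=x$ and that $k$ is alive at time $r-h_1$. The function $\E F_k$ is the same probability after $l$ is deleted. By Lemmas~\ref{lem:tracer} and~\ref{lem:hit}, $\|\E F_k-v_k\|_2\lesssim\tau^{-1}(1+r)^{-1/2}$ unless $k,l$ are close. The Cauchy--Schwarz inequality now gives
\[
\sum_{k,l}\sum_x\bigl|\E[F_kF_l]-v_kv_l\bigr|(x)\lesssim\frac{(\sqrt\tau+K)^2}{1+r}.
\]
Multiply by $\lambda$ and integrate over $r$. As $v^i(r)$ is the sum of the $v_k$ over species $i$, this completes the proof.
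\end{proof}

\subsection{Linearization}

\begin{proof}[Proof of Proposition~\ref{prop:kinetic}]
Let $\bar v(s)=1/(\lambda(q-1)(t+s))$, $z=u-\bar v$ and $\tilde z=v-\bar v$. Thus $z(0)=w$. The linearized reaction at $\bar v$ is $\mathsf A(s)=(2\Pi+\gamma(I-\Pi))/(t+s)$, with propagator $\M_{r,s}=\M((t+s)/(t+r))$. By Duhamel's formula,
\begin{equation}\label{eq:duh}
P_{h_1}z(s-h_1)=\M_{0,s-h_1}P_sw-\int_0^{s-h_1}\M_{r,s-h_1}P_{s-r}\,\cN(r)\,dr,
\end{equation}
where $\cN=\cR-\lambda(q-1)\bar v^2-\mathsf Az$. The left-hand side differs from $\tilde z(s)$ by a constant field of size at most $C\tau h_1/t^2$, which is negligible below.

On $[0,h_0]$, the total mass of $\cN-\cR$ is at most $1$. That of $\cR$ is at most $14K+1$, because a pair that is not close meets by time $h_0$ with probability at most $Ce^{-c\tau}$. On $[h_0,S]$,
\[
\cN^i=\Bigl(\cR^i-\lambda v^i\sum_{i'\neq i}v^{i'}\Bigr)+\lambda\tilde z^i\sum_{i'\neq i}\tilde z^{i'}+\bigl(\mathsf A(v-u)\bigr)^i.
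\]
Put $Y(s)^2=\int_{h_0}^s\|\tilde z\|_2^2\,dr$. By Lemma~\ref{lem:rate} and \eqref{eq:uv}, every field $\phi$ with slow components satisfies
\begin{equation}\label{eq:N}
\Bigl|\int_{h_0}^s\langle\phi,\cN\rangle\,dr\Bigr|\lesssim1+\frac{K^2+Y(s)^2}{\tau}.
\end{equation}

We bound $Y$ by duality. Pair \eqref{eq:duh} with $g$, where $\int_{h_0}^s\|g\|_2^2\,dr=1$ and $g$ vanishes at other times. Then $\cN$ is tested against
\[
\phi(r)=\int_{r+h_1}^\infty\M_{r,s'-h_1}P_{s'-r}\,g(s')\,ds'.
\]
The Cauchy--Schwarz inequality gives $|\phi|\leq C\sqrt{\log\tau}$. If the cutoffs are not zero, it also gives, by the difference estimates,
\[
|\phi(r,x)-\phi(r',x')|\leq C\bigl(|x-x'|+\sqrt{|r-r'|}\bigr)/\sqrt{h_1}\qquad\text{for }|r-r'|\leq h_2.
\]
So $\phi/(C\sqrt{\log\tau})$ is slow. Using \eqref{eq:initial} and \eqref{eq:N}, we find a constant $C_0$ with
\[
Y(s)\leq L^{C_0}\bigl(1+K+(K^2+Y(s)^2)/\tau\bigr).
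\]
We may assume that $K\leq L^{-3C_0}\tau$, since otherwise the proposition follows from the trivial bound $\lesssim\tau$. As $Y$ is continuous and $Y(h_0)=0$, we conclude that $Y(S)\lesssim1+K$.

Finally, take $s=S$ in \eqref{eq:duh} and pair it with a field $g$ such that $|g|\leq1$. The test function $\M_{r,S-h_1}P_{S-r}g$ is a bounded multiple of a slow function on $[h_0,S-h_1]$. This range therefore contributes $\lesssim1+K^2/\tau$.

Let $\nu$ give to the initial site and species of each particle in a close pair the probability that this particle dies by time $h_0$. The range $[0,h_0]$ contributes $\langle g,\M_{0,S}P_S\nu\rangle$, with an error $\lesssim1+\tau\sqrt{h_0/t}\lesssim1$. Replacing $\M_{0,S-h_1}$ by $\M_{0,S}$, $v(S)$ by $u(S)$, and $\bar v(S)$ by $\bar u(t')$ each costs $\lesssim1$ in total mass. The result follows.
\end{proof}

\section{A comparison process}\label{sec:comparison}

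In this section we construct configurations $\zeta_k$ that are nearly uniform and have finite range of dependence. Starting from $t_0$, put $t_{k+1}=L_kt_k$, where a subscript $k$ means evaluation at $t_k$. We call $t_k$-boxes \emph{$k$-boxes}, and $\#V$ is the number of boxes in a union $V$. Let $\cE_k$ and $\cP_k$ be the evolution and the operator of Section~\ref{sec:kinetic} for the step from $t_{k-1}$ to $t_k$.

\subsection{Construction}

Group the $k$-boxes into square \emph{cells} of side between $R_k$ and $2R_k$. On each cell, define $\hat\eta_k$ by evolving $\eta_{t_0}$ until time $t_k$ inside the concentric square of three times the side. This is a localized version of $\eta_{t_k}$.

Given $\zeta_{k-1}$, we define $\zeta_k$ separately on each $k$-box $B$, in four stages.
\begin{enumerate}[label=(C\arabic*)]
\item \emph{Evolution.} On $B$, let $\zeta'_k$ be the evolution of $\zeta_{k-1}$ inside $Q_B$, using the same clocks as $\eta$. Let $U_k$ be its conditional mean given $\zeta_{k-1}$, and put $\mu_k=U_k-\bar u_k$.
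\item \emph{Flattening.} Call $B$ \emph{flattened} if $|\mu_k|(B)>n_k$. In that case, delete each particle independently with probability $(\mu_k)_+/U_k$, evaluated at its site and species, and add Poisson particles of intensity $(\mu_k)_-$. Otherwise do nothing. The result is $\zeta''_k$.
\item \emph{Capping.} If $|\zeta''_k|(B)>2\tau_k$, empty the box. The result is $\tilde\zeta_k$.
\item \emph{Catching up.} List the $|\tilde\zeta_k-\hat\eta_k|(B)$ insertions and deletions that turn $\tilde\zeta_k$ into $\hat\eta_k$ on $B$. Carry out $\lceil n_k\rceil$ of them, chosen uniformly, or all of them if there are fewer. The result is $\zeta_k$.
\end{enumerate}
At level $0$, take $\zeta'_0=\zeta''_0=\hat\eta_0=\eta_{t_0}$ and $\mu_0=0$, and apply (C3) and (C4).

Let $\alpha_k(B)$ be the number of changes made in (C4), and let $D_k(B)=|\zeta_k-\hat\eta_k|(B)$ be the \emph{backlog}. Functions of boxes are extended additively to unions. The extra randomness in (C2) and (C4) is attached to the box in question. Let $\cF_k$ be generated by the initial state, the clocks up to time $t_k$ and the extra randomness up to level $k$, with $\cF_{-1}$ trivial.

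Three properties follow by induction on $k$.
\begin{enumerate}[label=(P\arabic*)]
\item Every $k$-box contains at most $3\tau_k$ particles of $\zeta_k$.
\item The objects in (C1)--(C4) on $B$ depend only on randomness attached within distance $CR_k$ of $B$.
\item Their law is invariant under permutations of the species.
\end{enumerate}

Let $f_k$ be the restriction of $\mu_k$ to the flattened boxes, and put
\[
w_k=\zeta_k-\bar u_k,\qquad \xi_k=\zeta''_k-\E[\zeta''_k\mid\cF_{k-1}],\qquad a_k=\zeta_k-\zeta''_k.
\]
On a flattened box the conditional mean of $\zeta_k''$ is $\bar u_k$. Hence
\begin{equation}\label{eq:rec}
w_k=\mu_k-f_k+\xi_k+a_k,\qquad \mu_k=\cP_kw_{k-1}+e_k,
\end{equation}
where the second identity defines $e_k$. We set $e_0=0$.

\subsection{Estimates for one step}

We collect the unlikely effects of a step in one variable. On a $k$-box $B$, put
\[
G_1=\|\one_B\xi_k\|_*,\qquad G_2=|\zeta''_k-\zeta'_k|(B)-|f_k|(B),\qquad G_3=2\langle\one_B,\xi_k\rangle,
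\]
where Definition~\ref{dfn:rough} is used with $t=t_k$, and define
\[
\beta_k(B)=|\zeta'_k-\cE_k\zeta_{k-1}|(B)+c_B(\zeta''_k)+\sum_{\iota=1}^3G_\iota\one\{G_\iota>n_k\}.
\]
The first term is omitted for $k=0$. The conditional mean of $|\zeta''_k|(B)$ is at most $\tau_k$, so (C3) removes at most $\beta_k(B)$ particles. Also $|f_k|(B)>n_k$ on flattened boxes. Consequently,
\begin{equation}\label{eq:cost}
|\tilde\zeta_k-\cE_k\zeta_{k-1}|(B)\leq2|f_k|(B)+\beta_k(B),\qquad |a_k|(B)\leq\alpha_k(B)+\beta_k(B),
\end{equation}
where $\cE_0\zeta_{-1}$ is read as $\eta_{t_0}$.

\begin{lem}\label{lem:noise}
Let $V$ be a finite union of $k$-boxes, and let $g$ be a deterministic field supported on $V$ with $\|g\|_\infty\leq\tau_k^{-1/2}$. Then
\begin{align*}
\E\bigl[e^{\langle g,\xi_k\rangle}\mid\cF_{k-1}\bigr]&\leq\exp\bigl(L_k^C\tau_k\|g\|_\infty^2\,\#V\bigr),\\
\E\bigl[e^{\beta_k(V)/\sqrt{\tau_k}}\mid\cF_{k-1}\bigr]&\leq\exp\bigl(\tau_k^{-10}\,\#V\bigr).
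\end{align*}
\end{lem}

\begin{proof}
We condition on $\cF_{k-1}$ and drop the index $k$. Split the boxes into $\lesssim1$ classes in which the squares $Q_B$ are disjoint. Within a class, the restrictions of $(\zeta',\zeta'')$ to the boxes are independent. By H\"older's inequality it is enough to treat one class, and one term of $\beta$, with the exponent multiplied by $L^C$.

On one box, use labelled particles and attach to each a uniform variable that decides its deletion in (C2). There are $\lesssim\tau$ particles, and $\lesssim\tau$ added Poisson points on average. By Lemma~\ref{lem:tracer}, resampling one particle changes each of $\zeta'$ and $\zeta''$ by at most two particles. Apply the bounded differences inequality \cite[Theorem~6.2]{BLM} and its counterpart for Poisson processes \cite{Wu}. For a functional $\Phi$ that changes by at most $1$ when one particle is inserted, they give
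\begin{equation}\label{eq:conc}
\E\,e^{y(\Phi-\E\Phi)}\leq\exp(L^C\tau y^2),\qquad|y|\leq1.
\end{equation}
This proves the first assertion.

Each path $X_m$ or $W_m$ ends at a given site with probability at most $C/t$. So \eqref{eq:ES} gives $\operatorname{Var}\langle g,\zeta''\rangle\lesssim(\tau/t)\|g\|_2^2$ for $g$ supported on $B$. Therefore
\[
\E\,G_1^2\lesssim\tau\int_{h_0}^t\frac{ds}{1+s}\lesssim\tau,
\]
while $G_2$ and $G_3$ are centred. By \eqref{eq:basic} and \eqref{eq:conc}, $\P(G_\iota>x)\leq\exp(-x\tau^{-2/5}L^{-C})$ for all $x\geq n$. This is more than enough for the last three terms of $\beta$.

The configuration $\zeta''$ is contained in a configuration of independent particles and Poisson points, of intensity $\lesssim\tau/t$. The expected number of defects of the latter in $B$ is some $\delta\lesssim\tau^{-11}$. Thus $\P(c_B\geq m)\leq\delta^m/m!$, and $\E\,e^{c_B}\leq e^{3\delta}$.

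For the first term of $\beta$, use Lemma~\ref{lem:coupling}(iii) with $y=e$, killing everywhere outside the interiors of the squares $Q_B$ of the class. By (P1) and \eqref{eq:rw}, the resulting bound is $\exp(L^C\tau e^{-cL}\#V)$.
\end{proof}

\begin{lem}\label{lem:error}
We can write $e_k=e^0_k+e^1_k$, where $e_k^0$ satisfies \textup{(P2)} and \textup{(P3)}, and $|e^0_k|(B)\lesssim\tau_k^{1/5}$ for every $k$-box $B$. Moreover, if $V$ is a union of $k$-boxes and $V'=\bigcup_{B\subseteq V}Q_B$, then
\[
|e^1_k|(V)\leq CL_{k-1}^{-2/3}\alpha_{k-1}(V')+L_{k-1}^C\beta_{k-1}(V').
\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:kinetic} to $\zeta_{k-1}$; unmarked quantities refer to level $k-1$. On each box $b$ we have $|\mu-f|(b)\leq n$ and $c_b(\zeta)\leq\alpha(b)+\beta(b)$. From \eqref{eq:basic}, \eqref{eq:rec} and \eqref{eq:cost} we get $K\lesssim n+\beta(Q_B)$, and from (P1) we get $K\lesssim\tau$. Thus $K^2/\tau\lesssim\tau^{1/5}+\beta(Q_B)$. Since $\gamma\geq2/3$, it follows that
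\[
|e_k|(B)\leq L^{C}\tau^{1/5}+L^C\beta(Q_B)+CL^{-2/3}\sum_{x\in Q_B}|\chi|(\{x\})\,\P_x(X_{t_k-t_{k-1}}\in B).
\]
On $B$, let $e^0_k$ be $e_k$, multiplied if necessary by a constant that reduces its mass to the first term on the right. Summing the other two terms over $B$ and using \eqref{eq:basic} gives the bound on $e^1_k$.
\end{proof}

\section{The distance between the two processes}\label{sec:distance}

The purpose of this section is to prove the following estimate.

\begin{prop}\label{prop:close}
For every $k\geq0$ and every $k$-box $B$, we have $\E|\zeta_k-\eta_{t_k}|(B)\leq1$.
\end{prop}

Set $J=\lceil7/\eps\rceil$, so that $t_j/t_{j-J}\geq\tau_j^6$ for $j\geq J$. Write $\cP_{j',j}=\cP_j\cdots\cP_{j'+1}$. For $j'<j$ this is $\M(t_j/t_{j'})$ times a substochastic convolution kernel, which is bounded by $C/t_j$ and has range at most $2L_j\sqrt{t_j}$. Iterating \eqref{eq:rec} gives
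\begin{equation}\label{eq:iterate}
\mu_j=\ell_j+\sum_{l=0}^{J-1}\cP_{j-l,j}\,e^1_{j-l}+\sum_{l=1}^{J-1}\cP_{j-l,j}\,(a_{j-l}-f_{j-l}),
\end{equation}
where terms of negative index vanish and
\[
\ell_j=\sum_{l=0}^{J-1}\cP_{j-l,j}\,e^0_{j-l}+\sum_{l=1}^{J-1}\cP_{j-l,j}\,\xi_{j-l}+\cP_{j-J,j}\,w_{j-J}.
\]
Level $j$ will carry the weight $\theta_j=L_j/n_j$, which decreases in $j$.

\subsection{Tracing a backlog to its sources}

Fix $k$ and a $k$-box $B$. Consider a sequence $\cA=(A_j)_{0\leq j\leq k}$ of finite unions of $j$-boxes with $A_k=B$. The boxes of these unions are called \emph{nodes}, and $\#\cA$ is their total number. We associate three sets with each level.
\begin{itemize}
\item $V_j$ is the union of the $j$-boxes within distance $R_{j'}$ of $A_{j'}$ for some $j<j'\leq j+J$.
\item $N_j=A_j\cup V_j$.
\item $N_j^+$ is the $R_j$-neighbourhood of $N_j$.
\end{itemize}
We call $\cA$ \emph{admissible} if, for $j<k$, every box of $A_j$ lies in $V_j$ or meets $N^+_{j+1}$.

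In an admissible sequence, each node of level $j<k$ has a \emph{parent}: a node of some level $j'\in(j,j+J+1]$ within distance $3R_{j'}$. A node of level $j'$ has at most $\tau_{j'}^9$ possible children, and all boxes of $V_j$ are among the possible children of nodes.

For $j\geq1$, let $\eta^*$ agree with $\eta_{t_{j-1}}$ on $N_j^+$ and with $\zeta_{j-1}$ elsewhere. We measure the effect of very long journeys by
\[
Z_j=|\eta_{t_j}-\hat\eta_j|(N_j)+|\eta_{t_{j-1}}-\hat\eta_{j-1}|(N_j^+)+|\cE_j\eta^*-\eta_{t_j}|(N_j),
\]
with $Z_0=0$. For a suitable constant $C_1$, put
\[
\Sigma(\cA)=\sum_j\theta_j\bigl(|\ell_j|(A_j)+Z_j+L_j^{C_1}\beta_j(N_j)\bigr).
\]

\begin{lem}\label{lem:contour}
If $D_k(B)>0$, then there is an admissible $\cA$ such that
\[
\theta_kD_k(B)+\sum_jL_j\,\#A_j\leq7\,\Sigma(\cA).
\]
\end{lem}

\begin{proof}
Call a box \emph{active} if it is flattened or has a positive backlog. Going down from level $k$, let $A_j$ consist of all active $j$-boxes that lie in $V_j$ or meet $N_{j+1}^+$. Put
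\[
\mathbf f=\sum_j\theta_j|f_j|(A_j),\qquad \mathbf a=\sum_j\theta_j\alpha_j(N_j).
\]
On an active box, $|f_j|$ or $\alpha_j$ is at least $n_j$. Hence $\sum_jL_j\#A_j\leq\mathbf f+\mathbf a$.

By Lemma~\ref{lem:coupling}(i), applied to $\zeta_{j-1}$ and $\eta^*$,
\[
|\cE_j\zeta_{j-1}-\hat\eta_j|(N_j)\leq|\zeta_{j-1}-\hat\eta_{j-1}|(N_j^+)+Z_j\leq D_{j-1}(A_{j-1})+Z_j.
\]
On each box we have $\alpha_j+D_j=|\tilde\zeta_j-\hat\eta_j|$, and $f_j$ vanishes on $N_j\setminus A_j$. So \eqref{eq:cost} gives
\[
\alpha_j(N_j)+D_j(A_j)\leq D_{j-1}(A_{j-1})+Z_j+2|f_j|(A_j)+\beta_j(N_j).
\]
Multiply by $\theta_j\leq\theta_{j-1}$ and sum. The backlogs telescope, leaving
\begin{equation}\label{eq:bal}
\theta_kD_k(B)+\mathbf a\leq2\mathbf f+\Sigma(\cA).
\end{equation}

On the other hand, \eqref{eq:iterate}, \eqref{eq:cost} and Lemma~\ref{lem:error} show that
\[
|f_j|(A_j)\leq|\ell_j|(A_j)+\sum_{j'=j-J}^{j-1}\Bigl(CL_{j'}^{-2/3}\bigl(|f_{j'}|+\alpha_{j'}\bigr)(V_{j'})+L_{j'}^C\beta_{j'}(V_{j'})\Bigr).
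\]
As $CJL_0^{-2/3}\leq1/10$, we obtain $\mathbf f\leq(\mathbf f+\mathbf a)/10+\Sigma(\cA)$. Together with \eqref{eq:bal}, this gives $\mathbf f\leq2\Sigma(\cA)$. Adding $\mathbf f$ to both sides of \eqref{eq:bal} finishes the proof.
\end{proof}

\subsection{Exponential moments}

\begin{lem}\label{lem:moment}
For every deterministic admissible $\cA$, we have $\E\,e^{7\Sigma(\cA)}\leq e^{C_\eps\#\cA}$.
\end{lem}

\begin{proof}
By H\"older's inequality we may treat the three parts of $\Sigma(\cA)$ separately, with $21$ in place of $7$.

\emph{The terms $\beta_j$.} Since $21\theta_jL_j^{C_1}\leq\tau_j^{-1/2}$, successive conditioning and Lemma~\ref{lem:noise} give the bound $\exp(\sum_j\tau_j^{-10}\#N_j)\leq e^{\#\cA}$.

\emph{The terms $Z_j$.} Because $t_j\geq c\tau_j$, a walk travels a distance $R_j/2$ by time $t_j$ with probability at most $Ce^{-cL_j\tau_j}$. The cells of level $j$ fall into nine classes in which the enlarged squares are disjoint. On each class, $\hat\eta_j$ is a single killed evolution, and Lemma~\ref{lem:coupling}(iii) applies. If $V$ is contained in the cells of the class, reversibility gives $\sum_x\pi_\Gamma(x)\leq C|V|e^{-cL_j\tau_j}$, where $|V|$ is the number of sites. Averaging over the Poisson initial state and using $t_j\leq e^{\tau_j}$, we obtain
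\begin{equation}\label{eq:loc}
\E\exp\bigl(6\tau_j|\eta_{t_j}-\hat\eta_j|(V)\bigr)\leq\exp\bigl(e^{-\tau_j}\#V\bigr)
\end{equation}
for every union $V$ of $j$-boxes.

The last term of $Z_j$ satisfies the same bound with $V=N_j$. Indeed, $\eta^*$ and $\eta_{t_{j-1}}$ differ only outside $N_j^+$, so we can apply Lemma~\ref{lem:coupling}(ii) given $\cF_{j-1}$, and then (P1) and \eqref{eq:poissondom}. Altogether $\E\,e^{\tau_jZ_j}\leq e^{\#\cA}$. Since $\tau_{j+1}\geq\tau_j+1$, we have $\sum_j21\theta_j/\tau_j\leq1$, and H\"older's inequality over the levels gives the bound $e^{\#\cA}$.

\emph{The terms $\ell_j$: reduction to linear functionals.} The term $e^0_j$ contributes at most $\#A_j$. For the others, use H\"older's inequality to fix a lag $l\geq1$, one of the three kinds of terms, and a residue class of $j$ modulo $J+1$. This multiplies the exponent by $C_\eps$.

Write the mass of the field on each node as an average over a site and a species. Apply Jensen's inequality, and then sum over the $2^{\#\cA}$ choices of signs. We are left to bound
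\[
\E\exp\sum_j\langle g_j,\psi_{j-l}\rangle,\qquad\psi\in\{\xi,e^0,w\},
\]
where $g_j$ is the image under $\cP_{j-l,j}$ of a sum of point masses of size at most $C_\eps\theta_jt_j$, one in each node of $A_j$. Put $T=t_j/t_{j-l}$, and omit the index $j$ from $\theta$ and $\tau$. Then $g_j$ is supported within distance $2L_j\sqrt{t_j}$ of $A_j$, hence on $\lesssim T\#A_j$ boxes of level $j-l$. Moreover,
\[
|g_j|\lesssim\theta\,T^{-2/3},\qquad|\Pi g_j|\lesssim\theta\,T^{-2}.
\]
For $\psi=\xi$, Lemma~\ref{lem:noise} and successive conditioning suffice, because $\tau\theta^2T^{-1/3}\lesssim\tau^{-1/5}$.

\emph{The terms $\ell_j$: cancellation in space.} In the two remaining cases, $\psi$ has mass $\lesssim b$ in each box, where $b=\tau^{1/5}$ for $e^0$ and $b=\tau$ for $w$. For $w$ we always have $T\geq\tau^6$. For $e^0$ and $T\leq\tau$, the deterministic bound
\[
|\langle g_j,\psi_{j-l}\rangle|\lesssim\theta\,T^{1/3}b\,\#A_j\lesssim\tau^{-1/15}\#A_j
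\]
is enough. So assume that $T\geq\tau$.

By (P3), $\E\psi=\Pi\E\psi$. The mean of $\langle g_j,\psi_{j-l}\rangle$ is therefore $\lesssim\theta T^{-1}b\,\#A_j$, and we may centre $\psi$. Split the centred pairing according to the cells of level $j-l$. This gives $\lesssim(T/\tau)\#A_j$ summands, each bounded by some $\Delta_j\lesssim\theta T^{-2/3}\tau b$. In both cases,
\[
\Delta_j\lesssim\tau^{-1/15},\qquad (T/\tau)\Delta_j^2\lesssim\theta^2T^{-1/3}\tau b^2\lesssim\tau^{-2/15}.
\]
Thus each summand is at most $1$, and the sum of the squares of these bounds is at most $\#A_j$.

It remains to obtain independence. By (P2), a summand depends only on randomness within distance $CR_{j-l}$ of its cell, and hence within $CR_j$ of $A_j$. Call it \emph{spoiled} if this region comes within $CR_{j'}$ of $A_{j'}$ for some $j'\leq j-J-1$. Following parents, every node of such a level lies within $CR_{j''}$ of a node of some level $j''\in[j-2J-1,j-J-1]$. As $R_{j''}\leq R_{j-l}$, each node of these levels accounts for at most $C$ spoiled summands of index $j$. So there are at most $C_\eps\#\cA$ spoiled summands in all.

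The unspoiled summands with different indices $j$ in our residue class depend on disjoint sets of randomness. Those with the same index split, by position, into $C$ classes of independent variables. H\"older's inequality over these classes and Hoeffding's lemma \cite[Lemma~2.2]{BLM} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Put $x_j=e^{C_\eps-L_j}$. By Lemmas~\ref{lem:contour} and~\ref{lem:moment},
\[
\E\bigl[e^{\theta_kD_k(B)};\,D_k(B)>0\bigr]\leq\sum_{\cA\text{ admissible}}\ \prod_jx_j^{\#A_j}.
\]
Choosing parents turns $\cA$ into a tree. By induction on $j$, the total weight of the trees rooted at a given $j$-box is at most
\[
x_j\Bigl(1+2\max_{j-J-1\leq j'<j}x_{j'}\Bigr)^{\tau_j^9}\leq2x_j.
\]
Hence $\E D_k(B)\leq2x_k/\theta_k\leq1/2$. By \eqref{eq:loc}, also $\E|\hat\eta_k-\eta_{t_k}|(B)\leq1/2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

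\begin{proof}[Proof of Theorem~\ref{thm:density}]
Choose $k$ with $t_{k+1}\leq t<t_{k+2}$, so that $L_k\leq t/t_k\leq L_k^3$. Let $B$ be a square of side at most $2\sqrt t$ that supports $g$. Let $\zeta'$ be the evolution of $\zeta_k$ from $t_k$ to $t$ inside $Q_B$.

By Proposition~\ref{prop:close} and the first-moment forms of Lemma~\ref{lem:coupling}(ii) and (iii), $\E|\eta_t-\zeta'|(B)\lesssim1$. By \eqref{eq:ES}, the conditional variance of $\langle g,\zeta'\rangle$ given $\cF_k$ is $\lesssim\tau_k$.

For the conditional mean, use Proposition~\ref{prop:kinetic}. For every $k$-box $b$ we have $\|P_{t-t_k}\one_bw_k\|_2^2\leq2\|\one_bw_k\|_*^2/t_k$. The Cauchy--Schwarz inequality and \eqref{eq:basic} then give $|\cP(w_k-\nu)|(B)\lesssim1+K$. Since $K\lesssim\tau_k$, we obtain
\[
\bigl|\E[\zeta'\mid\cF_k]-\bar u(t)\bigr|(B)\lesssim1+K.
\]
As in the proof of Lemma~\ref{lem:error}, $K\lesssim n_k+\beta_k(Q_B)$, and so $\E K\lesssim n_k$ by Lemma~\ref{lem:noise}. Altogether,
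\[
\E\,|\langle g,\eta_t-\bar u(t)\rangle|\leq L_k^Cn_k\leq\tau(t)^{2/3}.
\]
Finally, undo the shift of the time origin and note that
\[
\bar u(t+t_0)=\frac{\log t}{2\pi(q-1)t}+O(1/t).
\]
The formula for $\rho(t)$ follows by taking $g=\one_B$ and using translation invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Fix $h\in(0,1/2)$. Let $\tilde\eta_t\geq\eta_t$ be obtained by suppressing all reactions during $[(1-h)t,t]$. Given $\eta_{(1-h)t}$, its particles are independent. Each lands in a given window of side $O(\rho(t)^{-1/2})$ with probability $O(1/(h\log t))$.

The conditional intensity of species $i$ at $x$ is $P_{ht}\eta^i_{(1-h)t}(x)$. Split the kernel into squares and apply Theorem~\ref{thm:density}. It follows that this intensity, divided by $\rho(t)$, tends to $1/(q(1-h))$ in $L^1$, uniformly in $x$. By the Poisson limit theorem for independent rare events, the rescaled species of $\tilde\eta_t$ converge to independent Poisson processes of that intensity.

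By Theorem~\ref{thm:density} again, the mean number of particles of $\tilde\eta_t-\eta_t$ per unit rescaled area tends to $h/(1-h)$. Letting $h\to0$ completes the proof.
\end{proof}

\appendix
\section{A technical estimate for random walk paths}

Here we prove the estimate used in Lemma~\ref{lem:hit}. It holds on a torus too, because the kernel there is larger.

\begin{lem}\label{lem:regular}
Let $W$ be a simple random walk on $\Z^2$, let $t$ be large, and let $\sqrt t\leq h\leq t$. With probability at least $1-1/t$,
\[
\int_0^hp_r(W_s,W_{s+r})\,dr\geq c\log t\qquad\text{for all }s\leq t^2.
\]
\end{lem}

\begin{proof}
Fix an integer $s_0\leq t^2$. For $0\leq j\leq\log_2h$, let $\omega_j$ be the diameter of $W[s_0,s_0+2^{j+1}]$. Let $\omega'_0=\omega_0$, and for $j\geq1$ let $\omega'_j$ be the diameter of $W[s_0+2^j,s_0+2^{j+1}]$. Then
\[
\sum_j2^{-j/2}\omega_j\leq4\sum_j2^{-j/2}\omega'_j.
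\]
The summands on the right are independent, with uniformly bounded exponential moments. For large $C$, the left-hand side therefore exceeds $C\log t$ with probability at most $t^{-4}$.

By a union bound, with probability at least $1-1/t$ this happens for no $s_0$. In that case, for each $s_0$, at least half of the indices satisfy $\omega_j\leq C'2^{j/2}$. For such $j$, the local limit theorem gives $p_r(W_s,W_{s+r})\geq c2^{-j}$ for all $s\in[s_0,s_0+1]$ and $r\in[2^{j-1},2^j]$. Integrating in $r$ and summing over these $j$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arr} R.~Arratia, \emph{Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$}, Ann. Probab. \textbf{9} (1981), 909--936.
\bibitem{BR} D.~ben-Avraham and S.~Redner, \emph{Kinetics of $n$-species annihilation: mean-field and diffusion-controlled limits}, Phys. Rev. A \textbf{34} (1986), 501--509.
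\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Asymptotic density in a coalescing random walk model}, Ann. Probab. \textbf{28} (2000), 303--352.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.
\bibitem{BG} M.~Bramson and D.~Griffeath, \emph{Asymptotics for interacting particle systems on $\Z^d$}, Z. Wahrsch. Verw. Gebiete \textbf{53} (1980), 183--196.
\bibitem{BL91} M.~Bramson and J.~L. Lebowitz, \emph{Asymptotic behavior of densities for two-particle annihilating random walks}, J. Stat. Phys. \textbf{62} (1991), 297--372.
\bibitem{BL01} M.~Bramson and J.~L. Lebowitz, \emph{Spatial structure in low dimensions for diffusion limited two-particle reactions}, Ann. Appl. Probab. \textbf{11} (2001), 121--181.
\bibitem{CRS} M.~Cabezas, L.~T. Rolla, and V.~Sidoravicius, \emph{Recurrence and density decay for diffusion-limited annihilating systems}, Probab. Theory Related Fields \textbf{170} (2018), 587--615.
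\bibitem{DHT} O.~Deloubri\`ere, H.~J. Hilhorst, and U.~C. T\"auber, \emph{Multispecies pair annihilation reactions}, Phys. Rev. Lett. \textbf{89} (2002), 250601.
\bibitem{ET} P.~Erd\H{o}s and S.~J. Taylor, \emph{Some problems concerning the structure of random walk paths}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 137--162.
\bibitem{Gacs} P.~G\'acs, \emph{Reliable computation with cellular automata}, J. Comput. System Sci. \textbf{32} (1986), 15--78.
\bibitem{HR} A.~Hammond and F.~Rezakhanlou, \emph{Kinetic limit for a system of coagulating planar Brownian particles}, J. Stat. Phys. \textbf{124} (2006), 997--1040.
\bibitem{HDWT} H.~J. Hilhorst, O.~Deloubri\`ere, M.~J. Washenberger, and U.~C. T\"auber, \emph{Segregation in diffusion-limited multispecies pair annihilation}, J. Phys. A \textbf{37} (2004), 7063--7093.
\bibitem{LL} G.~F. Lawler and V.~Limic, \emph{Random walk: a modern introduction}, Cambridge University Press, 2010.
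\bibitem{Wu} L.~Wu, \emph{A new modified logarithmic Sobolev inequality for Poisson point processes and several applications}, Probab. Theory Related Fields \textbf{118} (2000), 427--438.
\end{thebibliography}

\end{document}
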